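\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\proj}[1]{{\downarrow_{#1}}}

\begin{document}

\title{Distributed Synthesis with\\ Arbitrarily Thin Information Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Distributed Synthesis with Arbitrarily Thin Information Flow}
\institute{}
\maketitle

\begin{abstract}
Distributed synthesis is undecidable, even for safety specifications, as soon
as two processes hold incomparable information. The standard remedy is to let
one process learn everything that the other has seen. We show that an
arbitrarily thin flow of information is enough. Take any architecture, add a
one-way chain of \emph{side links} through its processes, and fix
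$\varepsilon>0$. We give an algorithm that terminates on every safety
specification. It either proves that the specification is unrealizable in the
original architecture, or returns a finite-state implementation that sends at
most $\varepsilon n$ bits over the side links in the first $n$ steps. The
processes do not forward their inputs, and they need not learn the state of the
system. Instead, they occasionally announce what they would do in the next few
steps. The result is tight in both direction and rate: such an algorithm exists
if and only if, of any two processes, one can reach the other along side links,
and the budget grows at least linearly. We also show that the theorem fails for
liveness, and that a natural weakening of it for liveness would make the
Shannon capacity of graphs computable.
\end{abstract}

\section{Introduction}

\emph{Distributed synthesis} asks for one program per process of a given
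architecture, such that the programs together satisfy a temporal specification.
Each process sees only a part of what happens. Pnueli and Rosner showed that
this makes the problem undecidable for two processes with separate
inputs~\cite{PR90}, and it remains undecidable for safety
specifications~\cite{Janin07,Schewe14}. Finkbeiner and Schewe located the
cause. Synthesis is decidable exactly for the architectures without an
\emph{information fork}, that is, those whose processes can be ordered so that
each knows everything the previous one knows~\cite{FS05}.

Finkbeiner, Metzger, and Moses proposed to organize synthesis around the
information that flows between the processes~\cite{FMM22}. A process often
needs only a small part of what the others see, and they describe this part by
\emph{information classes}. Their method treats two processes, and its
practical variant treats a finite amount of information. They name information
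that must be sent repeatedly, and systems with more processes, as the main open
directions. A sequel handles repeated communication for two processes and
safety specifications, with heuristically chosen classes~\cite{FMM24}. Behind
this line of work lies a quantitative question:
\emph{how much information has to flow before distributed synthesis can be
solved by an algorithm?} Forwarding all inputs is enough, because it removes
the forks. But it requires as much bandwidth as centralizing the system.

In this paper, we answer the question for safety specifications: every positive
rate is enough, and no sublinear amount is. We add \emph{side links} to an
arbitrary architecture and give an algorithm that always terminates. It either
refutes the original synthesis problem or solves it with finite-state processes
that use the side links at an average rate of at most $\varepsilon$ bits per
step. In particular, it finds such an implementation for \emph{every}
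realizable specification, including those that need infinite memory without
side links. The links may all point in one direction, and $\varepsilon$ may be
far below the rate at which the processes receive private inputs.

There are two obstacles. The first is that it is unclear what to send. The
natural candidate is the state of the specification automaton. But this state
can be the inner product of two private input streams, and then learning it
takes communication at the full input rate~\cite{KN97}. Our processes send
\emph{plans} instead. A plan lists how a process would react to every possible
input during the next $h$ steps. Its size depends on $h$, but not on how long
the system has been running. The plans of all processes determine the set of
states from which they would be safe. This set contains the true state, and it
is all that needs to be remembered about the past.

The second obstacle is that safety for $h$ steps does not imply safety forever,
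and the latter is undecidable. We never decide it. We only need that whatever
can be kept safe for $h$ steps can also be kept safe for $L+h$ steps, where $L$
is large enough to pay for announcing plans of length $h$. Such an $h$ exists
by a pigeonhole argument, and it can be found by search. The processes then
renew their plans every $L$ steps.

The theorem has three limitations. Its two outcomes are not mutually exclusive,
because side links may help with an unrealizable specification. It bounds the
average use of the links, and the messages come in rare bursts. Finally, our
bound on the running time is nonelementary.

Section~\ref{sec:example} illustrates the problem with an example. The
remaining sections contain the following contributions:
\begin{itemize}
\item We define information classes of plans and prove that short plans can be
  replaced by much longer ones, with each process consulting only its
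  predecessors (Section~\ref{sec:classes}).
\item We give a terminating synthesis algorithm for safety specifications that
  works for every architecture, every number of processes, and every positive
  rate (Section~\ref{sec:synthesis}).
\item We determine exactly which graphs of side links and which budgets admit
  such an algorithm (Section~\ref{sec:necessary}).
\item We show that the restriction to safety cannot be dropped, and relate the
  liveness case to the Shannon capacity (Section~\ref{sec:liveness}).
\end{itemize}

\section{The Tile Agreement Problem}\label{sec:example}

Our running example is a variant of the domino games used in undecidability
proofs~\cite{Janin07}. Fix a finite set $T$ of Wang tiles. Two processes $a$
and $b$ have no channel between them. In every step, each of them outputs a
tile and reads a private \emph{move}, which is $(0,0)$, $(1,0)$, or $(0,1)$.
The \emph{position} of a process is the sum of the moves it has read in earlier
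steps. The \emph{offset} is the position of $b$ minus the position of $a$. The
specification $\varphi_T$ is in force as long as the offset has never left
$\{-1,0,1\}^2$. While it is in force, it requires the following:
\begin{itemize}
\item at offset $(0,0)$, the two tiles are equal;
\item at offset $(1,0)$, the tile of $b$ fits to the right of the tile of $a$;
\item at offset $(0,1)$, the tile of $b$ fits above the tile of $a$.
\end{itemize}
A finite automaton can track the offset, so $\varphi_T$ is a regular safety
property. If $T$ tiles the plane, the processes can fix a tiling and output the
tile at their own position. The converse holds as well
(Lemma~\ref{lem:tiles}). Since it is undecidable whether $T$ tiles the
plane~\cite{Berger66}, so is the realizability of $\varphi_T$.

Now let $a$ send four bits to $b$ once every $L$ steps, namely its position
modulo~$3$. While the specification is in force, this tells $b$ the exact
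offset at that step. From the next step on, both processes measure positions
from the point where $a$ stood when it sent the message. The new coordinates
stay in $\{-1,\dots,L+1\}^2$, so a tiling of a square with side $L+3$ is all
that the processes need. This gives a terminating procedure. If the square can
be tiled, we have a finite-state implementation that sends $4/L$ bits per step.
If it cannot, then $\varphi_T$ is unrealizable.

This solution is tailored to the example. It relies on the offset being cheap
to communicate, and on the freedom to jump to a different part of the tiling.
An arbitrary specification offers neither. The general construction needs no
such insight. In the example, it makes $a$ announce the patch of tiles that
lies ahead of it.

\section{Preliminaries}

\paragraph{Architectures.}
An architecture with processes $1,\dots,k$ has a finite set $\V$ of Boolean
variables. It is partitioned into the outputs $O_e$ of the environment and the
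outputs $O_1,\dots,O_k$ of the processes. Each process $p$ has a set
$I_p\subseteq\V\setminus O_p$ of inputs. There is no further restriction on who
reads what. We identify valuations with sets of variables, and write
$x\proj{V}$ for the letterwise projection of a sequence $x$ of valuations onto
$V$. In examples, finite alphabets are encoded by valuations through fixed
surjections.

\paragraph{Implementations.}
An implementation consists of a strategy $s_p:(2^{I_p})^*\to 2^{O_p}$ for each
process $p$. Steps are numbered from $0$. Every sequence $e_0e_1\ldots$ of
valuations of $O_e$ yields a \emph{trace} $x_0x_1\ldots$, where
\begin{equation}\label{eq:trace}
x_t=e_t\cup\bigcup_{p}s_p\big((x_0\ldots x_{t-1})\proj{I_p}\big).
\end{equation}
An implementation is \emph{finite-state} if every strategy is computed by a
finite Moore machine.

\paragraph{Specifications.}
A \emph{safety specification} $\varphi$ is given by a deterministic automaton
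over $2^{\V}$, with states $Q$, initial state $q_0$, transition function
$\delta$, and a sink $\bot\in Q$. A trace satisfies $\varphi$ if its run never
enters $\bot$. Every LTL formula that defines a safety property can be
translated into this form~\cite{KV01safety}. The specification may refer to all
variables, including the channels between processes. It is \emph{realizable} if
there is an implementation all of whose traces satisfy it.

\paragraph{Side links.}
Let $H$ be a directed graph on the processes. Its edges are called \emph{side
links}. In an \emph{$H$-implementation}, each process additionally writes a
finite, possibly empty, bit string to each outgoing link in every step. It
reads the strings on its incoming links together with its inputs. As with
variables, what a process writes in step $t$ depends only on what it has read
before step $t$. The specification does not see the links. We write $\cost(n)$
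for the maximum, over all traces, of the total number of bits written to all
links in the first $n$ steps. An $H$-implementation is \emph{oblivious} if the
length of each message depends only on the link and the step. The graph $H$ is
\emph{unilateral} if, for any two processes, it has a directed path from one of
them to the other. A directed path through all processes is the simplest
example. The word ``realizable'' always refers to implementations without side
links.

\paragraph{The synthesis problem.}
Fix $H$ and a \emph{budget} $g:\N\to\N$. An instance of the
\emph{$(H,g)$-synthesis problem} is an architecture on the processes of $H$ and
a safety specification $\varphi$. An algorithm \emph{solves} the problem if, on
every instance, it terminates with a true statement of one of two forms:
\begin{enumerate}
\item[(U)] $\varphi$ is unrealizable;
\item[(R)] some $H$-implementation satisfies $\varphi$ and has
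  $\cost(n)\le g(n)$ for all sufficiently large $n$.
\end{enumerate}
At least one of the two statements is always true.

\section{Plans and Information Classes}\label{sec:classes}

Throughout this section and the next, we fix an architecture, a safety
specification $\varphi$, and a unilateral graph $H$. Reachability in $H$ is a
total preorder, so we can number the processes such that $p'$ is reachable from
$p$ whenever $p<p'$. We put $d=k$. This number bounds the time that a message
needs to travel along a shortest path.

\subsection{Plans}

A plan is a strategy with a finite horizon.

\begin{definition}[Plan]
A \emph{plan of length $n$} for process $p$ is a function
$\sigma_p:(2^{I_p})^{<n}\to 2^{O_p}$. The finite set of these plans is denoted
by $\Pi_p^n$. A \emph{joint plan} $\sigma=(\sigma_1,\dots,\sigma_k)$ of length
$n$ generates traces of length $n$ according to~\eqref{eq:trace}. We define
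\[
\Safe(\sigma)=\{q\in Q\mid \delta(q,x)\neq\bot
\text{ for every trace $x$ of $\sigma$}\},
\]
and say that $\sigma$ is \emph{safe from} the states in this set.
\end{definition}

For $m\le n$, the restriction $\sigma_p|_m\in\Pi_p^m$ keeps the first $m$ steps
of $\sigma_p$. For an input history $w$ of length $m$, the \emph{residual}
$\sigma_p/w\in\Pi_p^{n-m}$ maps $v$ to $\sigma_p(wv)$. Restriction applies to
joint plans componentwise. For a trace $x$ of $\sigma|_m$, we write $\sigma/x$
for the joint plan with components $\sigma_p/(x\proj{I_p})$. Note that process
$p$ can compute its component of $\sigma/x$ from its own inputs. In the running
example, the residual plan of a process that follows a tiling is the triangular
patch ahead of its position.

\begin{lemma}\label{lem:plans}
Let $\sigma$ be a joint plan of length $n$, and let $m\le n$.
\begin{enumerate}
\item $\Safe(\sigma)\subseteq\Safe(\sigma|_m)$.
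\item If $q\in\Safe(\sigma)$ and $x$ is a trace of $\sigma|_m$, then
  $\delta(q,x)\in\Safe(\sigma/x)$.
\item The specification is realizable iff there are joint plans of every length
  that are safe from $q_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because every trace of $\sigma|_m$ extends to a trace of
$\sigma$, and $\bot$ is a sink. For the second, if $y$ is a trace of
$\sigma/x$, then $xy$ is a trace of $\sigma$. For the third, order the joint
plans that are safe from $q_0$ by restriction. By the first claim they form a
finitely branching tree, whose infinite branches are the implementations that
satisfy $\varphi$. K\"onig's lemma completes the proof. \qed
\end{proof}

\subsection{Information Classes}

Suppose for a moment that all processes could exchange their residual plans
$\rho$ instantly. They would all learn the set $\Safe(\rho)$, and could switch
to any joint plan that is safe from the states in this set. Two things
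complicate this. First, the links are one-way. Process~$1$ hears nothing, so
its next plan must suit every set that the later processes may arrive at. It
therefore has to keep a set of sets, with one level of nesting per process.
Second, announcements take up to $d$ steps to arrive, and the outputs of these
steps cannot be taken back. A class therefore also records the first $d$ steps
of each plan.

\begin{definition}[Information classes]
The sets of \emph{information classes} of the processes are
\[
\T_k=\Pi_k^d\times 2^Q
\qquad\text{and}\qquad
\T_p=\Pi_p^d\times 2^{\T_{p+1}}\quad\text{for } p<k.
\]
We write a class $c$ as $(\tau(c),X(c))$. For $h\ge d$ and plans
$\rho_p\in\Pi_p^h$, we define the classes $[\rho_1,\dots,\rho_p]\in\T_p$ by
downward induction on $p$:
\begin{align*}
[\rho_1,\dots,\rho_k]&=\big(\rho_k|_d,\ \Safe(\rho_1,\dots,\rho_k)\big),\\
[\rho_1,\dots,\rho_p]&=\big(\rho_p|_d,\
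 \{[\rho_1,\dots,\rho_p,\rho']\mid\rho'\in\Pi_{p+1}^h\}\big)
 \quad\text{for } p<k.
\end{align*}
\end{definition}

The sets $\T_p$ are finite and \emph{do not depend on $h$}. This allows us to
compare plans of different lengths. A \emph{chain} of $c_1\in\T_1$ is a
sequence $(c_1,\dots,c_p)$ with $1\le p\le k$ and $c_{i+1}\in X(c_i)$ for all
$i<p$. The next definition says what it means for a class to be good for $n$
more steps.

\begin{definition}[Viability]\label{def:viable}
Let $n\ge d$. An \emph{$n$-witness} for $c_1\in\T_1$ is a function $W$ that
maps every chain $(c_1,\dots,c_p)$ to a plan in $\Pi_p^n$, such that
\begin{enumerate}
\item[(a)] $W(c_1,\dots,c_p)|_d=\tau(c_p)$ for every chain, and
\item[(b)] $X(c_k)\subseteq
  \Safe\big(W(c_1),W(c_1,c_2),\dots,W(c_1,\dots,c_k)\big)$
  for every chain of length $k$.
\end{enumerate}
The set of classes in $\T_1$ that have an $n$-witness is denoted by $\W_n$.
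\end{definition}

Each set $\W_n$ can be computed by exhaustive search. By
Lemma~\ref{lem:plans}(1), restricting the plans of a witness gives a shorter
witness. Hence
\begin{equation}\label{eq:chain}
\T_1\supseteq\W_d\supseteq\W_{d+1}\supseteq\cdots.
\end{equation}

\begin{lemma}\label{lem:viable}
For all $h\ge d$ and $\rho_1\in\Pi_1^h$, we have $[\rho_1]\in\W_h$.
\end{lemma}
\begin{proof}
Let $c_1=[\rho_1]$. We define an $h$-witness $W$ by induction on the length of
the chain, maintaining the invariant
\[
c_p=[W(c_1),\dots,W(c_1,\dots,c_p)].
\]
We start with $W(c_1)=\rho_1$. Suppose the invariant holds for
$(c_1,\dots,c_p)$ with $p<k$, and let $c_{p+1}\in X(c_p)$. By the definition of
the class on the right-hand side, there is a plan $\rho'\in\Pi_{p+1}^h$ with
$c_{p+1}=[W(c_1),\dots,W(c_1,\dots,c_p),\rho']$. We set
$W(c_1,\dots,c_{p+1})=\rho'$. Comparing first components in the invariant gives
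condition~(a). Comparing second components for $p=k$ gives condition~(b). \qed
\end{proof}

\subsection{Extending Plans}

Whenever the sequence~\eqref{eq:chain} stays constant over an interval, short
plans can be traded for long ones at no loss.

\begin{lemma}[Extension]\label{lem:extension}
Let $h\ge d$, and suppose that $\W_h=\W_{L+h}$. Then one can compute functions
\[
N_p:\Pi_1^h\times\dots\times\Pi_p^h\to\Pi_p^{L+h}\qquad(1\le p\le k)
\]
with the following property. For every joint plan $\rho$ of length $h$, the
joint plan $\sigma$ with $\sigma_p=N_p(\rho_1,\dots,\rho_p)$ satisfies
\[
\sigma|_d=\rho|_d\qquad\text{and}\qquad\Safe(\rho)\subseteq\Safe(\sigma).
\]
\end{lemma}
\begin{proof}
Fix an $(L+h)$-witness $W_c$ for every $c\in\W_{L+h}$. Given
$\rho_1,\dots,\rho_p$, let $c_i=[\rho_1,\dots,\rho_i]$ for $i\le p$. Then
$(c_1,\dots,c_p)$ is a chain of $c_1$. By Lemma~\ref{lem:viable}, we have
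$c_1\in\W_h=\W_{L+h}$, so we may define
\[
N_p(\rho_1,\dots,\rho_p)=W_{c_1}(c_1,\dots,c_p).
\]
For a joint plan $\rho$, all $k$ functions use the same witness and prefixes of
the same chain $(c_1,\dots,c_k)$. Condition~(a) gives
$\sigma_p|_d=\tau(c_p)=\rho_p|_d$. Condition~(b) gives
$\Safe(\rho)=X(c_k)\subseteq\Safe(\sigma)$. \qed
\end{proof}

The sequence~\eqref{eq:chain} is constant from some index on, but no such index
can be computed from $\varphi$. Indeed, by Lemmas~\ref{lem:plans}
and~\ref{lem:extension}, realizability is equivalent to the existence of a
joint plan of that length that is safe from $q_0$. The algorithm will therefore
settle for a long interval on which the sequence is constant.

\section{Synthesis with Side Links}\label{sec:synthesis}

\subsection{Constructing the Implementation}

For all $p<p'$, fix a shortest path from $p$ to $p'$ in $H$. In an
\emph{announcement} that starts in step $t$, every process $p$ sends a plan of
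length $h$ to every process $p'>p$ along the fixed path. A plan is encoded by
its table of values, and it advances by one link per step. Plans that use the
same link in the same step are concatenated in a fixed order. Since the paths
have fewer than $d$ links, every plan has been read by its addressee before
step $t+d$. Let $K(h)$ be the total number of bits written in one announcement.
It is computable from $h$, and
\[
K(h)\le k^3\cdot\max_p\big(|O_p|\cdot|(2^{I_p})^{<h}|\big).
\]

\begin{lemma}\label{lem:protocol}
Let $h,L\ge d$. Suppose that $\W_h=\W_{L+h}$, and that some joint plan
$\sigma^0$ of length $L+h$ is safe from $q_0$. Then one can construct an
oblivious finite-state $H$-implementation that satisfies $\varphi$ and has
$\cost(n)\le K(h)\lfloor n/L\rfloor$ for all $n$.
\end{lemma}
\begin{proof}
\emph{Construction.} \emph{Epoch} $j$ consists of the steps
$jL,\dots,(j+1)L-1$. Plans are always evaluated on the inputs read since the
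start of the current epoch. In epoch $0$, process $p$ follows $\sigma_p^0$. In
epoch $j\ge1$, it does the following.
\begin{enumerate}
\item It computes the residual $\rho_p^j=\sigma_p^{j-1}/w\in\Pi_p^h$, where $w$
  is its input history in epoch $j-1$. It sends $\rho_p^j$ in an announcement
  that starts in step $jL$.
\item In the first $d$ steps of the epoch, it follows $\rho_p^j$.
\item By the end of these steps, it has read $\rho_1^j,\dots,\rho_{p-1}^j$. It
  computes $\sigma_p^j=N_p(\rho_1^j,\dots,\rho_p^j)$ with the functions from
  Lemma~\ref{lem:extension}, and follows $\sigma_p^j$ for the rest of the epoch.
\end{enumerate}
Since $d\le L$, each announcement ends within its epoch, and process $p$ knows
$\sigma_p^j$ in time for the first item of the next epoch. A process stores
only the step number modulo $L$, its inputs in the current epoch, and a bounded
number of plans. So it is finite-state. The message lengths are fixed, and at
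most $\lfloor n/L\rfloor$ announcements start in the first $n$ steps. This
gives the bound on the cost.

\emph{Correctness.} Consider any trace. Let $x^j$ be its segment in epoch $j$,
and let $q^j$ be the state of the automaton at the start of that epoch. For
$j\ge1$ we have $\sigma^j|_d=\rho^j|_d$, so the outputs in the first $d$ steps
of epoch $j$ also agree with $\sigma^j$. Hence, for all $j\ge0$, the segment
$x^j$ is a trace of $\sigma^j|_L$, and $\rho^{j+1}=\sigma^j/x^j$.

We show by induction that $q^j\in\Safe(\sigma^j)$. For $j=0$, this is the
assumption on $\sigma^0$. If it holds for $j$, then Lemma~\ref{lem:plans}(2)
and Lemma~\ref{lem:extension} give
\[
q^{j+1}=\delta(q^j,x^j)\in\Safe(\sigma^j/x^j)=\Safe(\rho^{j+1})
\subseteq\Safe(\sigma^{j+1}).
\]
In particular, $q^j\neq\bot$ for all $j$. Since $\bot$ is a sink, the run never
enters it. \qed
\end{proof}

\subsection{The Synthesis Algorithm}

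It remains to find $h$ and $L$. We can require the distance between two
announcements to exceed any prescribed computable function of their size.

\begin{theorem}\label{thm:main}
There is an algorithm that takes an architecture, a unilateral graph $H$ on its
processes, a safety specification $\varphi$, and a program for a total function
$f:\N\to\N$. It always terminates, and it either
\begin{enumerate}
\item reports correctly that $\varphi$ is unrealizable, or
\item returns numbers $K$ and $L\ge f(K)$, and an oblivious finite-state
  $H$-implementation that satisfies $\varphi$ and has
  $\cost(n)\le K\lfloor n/L\rfloor$ for all $n$.
\end{enumerate}
In particular, for a rational $\varepsilon>0$, the choice
$f(K)=\lceil K/\varepsilon\rceil$ gives $\cost(n)\le\varepsilon n$.
\end{theorem}
\begin{proof}
The algorithm starts with $h=d$ and repeats the following steps.
\begin{enumerate}
\item[(i)] Set $L=\max\{d,f(K(h))\}$.
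\item[(ii)] If no joint plan of length $L+h$ is safe from $q_0$, report that
  $\varphi$ is unrealizable.
\item[(iii)] If $\W_h=\W_{L+h}$, return $K(h)$, $L$, and the implementation
  from Lemma~\ref{lem:protocol}.
\item[(iv)] Replace $h$ by $L+h$.
\end{enumerate}
Every step is effective. The answer in~(ii) is correct by
Lemma~\ref{lem:plans}(3), and the answer in~(iii) is correct by
Lemma~\ref{lem:protocol}. By~\eqref{eq:chain}, each execution of~(iv) replaces
$\W_h$ by a proper subset. The algorithm therefore stops after at most
$|\T_1|+1$ iterations. \qed
\end{proof}

For linear $f$, every iteration can increase $h$ exponentially. The resulting
bound on the running time is a tower of exponentials of height $O(|\T_1|)$.
The message size found by the algorithm depends on $f$. For a realizable
specification, however, one size works for all periods.

\begin{theorem}\label{thm:fixed}
Let $H$ be unilateral, and let $\varphi$ be a realizable safety specification.
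There is a number $K$ such that, for every $L\ge k$, some oblivious
finite-state $H$-implementation satisfies $\varphi$ with
$\cost(n)\le K\lfloor n/L\rfloor$.
\end{theorem}
\begin{proof}
Choose $h$ such that the sequence~\eqref{eq:chain} is constant from $\W_h$ on,
and let $K=K(h)$. By Lemma~\ref{lem:plans}(3), the assumptions of
Lemma~\ref{lem:protocol} hold for every $L\ge d$. \qed
\end{proof}

We note three variations. First, the links may have any known latency, since
the proofs only use that an announcement is complete after $d$ steps. Second,
if the system can be halted during an announcement, then the bits can be sent
one at a time, and the system slows down by a factor of at most
$1+\varepsilon$. Third, if $I_1\subseteq\dots\subseteq I_k$, then every process
can compute the plans of its predecessors by itself, and no message is needed.
The algorithm then decides realizability exactly. The classical decidability of
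safety games with nested observations~\cite{PetersonReif79} is thus the special
case without messages.

\section{The Necessary Direction and Rate}\label{sec:necessary}

Theorem~\ref{thm:main} asks for a unilateral graph and a linear budget. We now
show that neither can be weakened. We first complete the analysis of the
running example.

\begin{lemma}\label{lem:tiles}
The specification $\varphi_T$ is realizable iff $T$ tiles the plane.
\end{lemma}
\begin{proof}
One direction was shown in Section~\ref{sec:example}. For the other, let
$(s_a,s_b)$ satisfy $\varphi_T$, and fix $n\ge1$. We regard both strategies as
functions from sequences of $n$ moves to tiles. Giving both processes the same
sequence shows that $s_a=s_b$. Suppose that $v$ arises from $u$ by swapping two
adjacent moves, and give $u$ to $a$ and $v$ to $b$. The offset stays in
$\{-1,0,1\}^2$ and ends at $(0,0)$, so $s_a(u)=s_b(v)=s_a(v)$. Hence $s_a(u)$
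depends only on the sum of the moves in $u$. This assigns a tile to every
$(i,j)\in\N^2$ with $i+j\le n$.

Let $i+j<n$, and let $w$ be a sequence of $n-1$ moves with sum $(i,j)$. Give
$w\cdot(0,0)$ to $a$ and $w\cdot(1,0)$ to $b$. This shows that the tiles at
$(i,j)$ and $(i+1,j)$ fit. The vertical case is analogous. So $T$ tiles
arbitrarily large triangles and, by compactness, the plane. \qed
\end{proof}

The next lemma shows that a specification can be made to fail again and again,
so that a sublinear amount of communication is of no use. Let $\varphi^*$ arise
from a safety specification $\varphi$ by adding an environment variable
$\mathtt{reset}$ that all processes read. In a step where $\mathtt{reset}$ is
true, the automaton moves from every state other than $\bot$ to $q_0$. In all
other steps it behaves as before.

\begin{lemma}\label{lem:reset}
If $\varphi$ is realizable, then so is $\varphi^*$. If $\varphi$ is
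unrealizable, then there is a number $m$ such that, for every $H$, every
$H$-implementation that satisfies $\varphi^*$ has
$\cost(n)\ge\lfloor n/(m+1)\rfloor$ for all $n$.
\end{lemma}
\begin{proof}
For the first claim, the processes restart their strategies after each reset.
For the second, Lemma~\ref{lem:plans}(3) gives a number $m$ such that no joint
plan of length $m$ is safe from $q_0$ for $\varphi$. Fix an $H$-implementation
that satisfies $\varphi^*$, and any finite run of it that ends with a reset.

We claim that the environment can continue this run for $m$ steps, without a
reset, so that some nonempty message is sent. Suppose not. Let $\sigma_p(w)$ be
the output of process $p$ after its view of the fixed run, followed by the
inputs $w$ with no reset and with empty messages. This defines a joint plan
$\sigma$ of length $m$. Since no message is ever sent in these steps, the
traces of $\sigma$ are exactly the continuations of the run. The automaton is
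in state $q_0$ after the reset, and it never enters $\bot$. So $\sigma$ is safe
from $q_0$, a contradiction.

By alternating resets with such continuations, the environment forces at least
one bit to be sent in every block of $m+1$ steps. \qed
\end{proof}

\begin{theorem}\label{thm:characterization}
Let $H$ be a directed graph on $k\ge2$ processes, and let $g:\N\to\N$. The
$(H,g)$-synthesis problem is solvable by an algorithm if and only if $H$ is
unilateral and $\liminf_{n\to\infty}g(n)/n>0$.
\end{theorem}
\begin{proof}
If both conditions hold, choose a rational $\varepsilon>0$ with
$\varepsilon n\le g(n)$ for all large $n$, and apply Theorem~\ref{thm:main}.
For the converse, we show in each case that an algorithm would decide whether a
tile set $T$ tiles the plane, contrary to Berger's theorem~\cite{Berger66}.

Suppose that $H$ is not unilateral, and let $a$ and $b$ be processes neither of
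which can reach the other. Let them play the tile agreement problem, and give
the other processes no inputs or outputs. The set of processes that can reach
$a$, including $a$ itself, does not contain $b$ and has no incoming link from
outside. In any $H$-implementation, the outputs of $a$ therefore depend only on
the moves of $a$. The same holds for $b$. So an $H$-implementation of
$\varphi_T$ yields an implementation without side links. By
Lemma~\ref{lem:tiles}, the only true answer is (R) if $T$ tiles the plane, and
(U) if it does not.

Suppose now that $\liminf g(n)/n=0$. Let any two processes play the tile
agreement problem, and consider $\varphi_T^*$. If $T$ tiles the plane, then (U)
is false by Lemmas~\ref{lem:tiles} and~\ref{lem:reset}. If it does not, then
every $H$-implementation that satisfies $\varphi_T^*$ has
$\cost(n)\ge\lfloor n/(m+1)\rfloor$ for some fixed $m$. This exceeds $g(n)$ for
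infinitely many $n$, so (R) is false. Again, the answer decides whether $T$
tiles the plane. \qed
\end{proof}

The first condition is the counterpart of fork-freeness. What remains of the
classical criterion is that the processes must be ordered. The requirement that
each of them learn everything about its predecessors has disappeared.

\section{Liveness Specifications}\label{sec:liveness}

For liveness, a plan of bounded length no longer shows from which states it
succeeds. We prove that this is a real obstruction, using zero-error coding.

Let $G$ be a finite undirected graph with vertex set $V$. Write $y\perp y'$ if
the vertices $y$ and $y'$ are distinct and not adjacent. Two words in $V^n$ are
\emph{separated} if their letters are related by $\perp$ at some position. Let
$\alpha_n(G)$ be the largest size of a set of pairwise separated words of
length $n$. The \emph{Shannon capacity} of $G$~\cite{Shannon56} is
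\[
c(G)=\lim_{n\to\infty}\tfrac1n\log_2\alpha_n(G).
\]
The $j$-th strong power $G^j$ satisfies $\alpha_n(G^j)=\alpha_{jn}(G)$, and
hence $c(G^j)=j\,c(G)$. It is a long-standing open question whether $c(G)$ can
be computed to arbitrary precision; see~\cite{AL06,BMZ26}.

Consider two processes $a$ and $b$ with no channel between them. In every step,
process $p$ reads a private letter $u_p\in\{0,1\}^r$, where $r\ge1$, and
outputs a vertex $y_p\in V$. Let $\psi_{G,r}$ be the LTL formula
\[
\big((u_a\neq u_b)\mathbin{\mathcal R}(y_a=y_b)\big)\ \wedge\
\big(\Diamond(u_a\neq u_b)\rightarrow\Diamond(y_a\perp y_b)\big),
\]
where $\mathcal R$ is the release operator. The outputs must agree as long as
the earlier inputs have agreed, and they must eventually be separated if the
inputs ever differ. In this section, $H$ has links in both directions.

\begin{lemma}\label{lem:coding}
The following hold for all $G$ and $r$.
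\begin{enumerate}
\item If $G$ has two vertices $y\perp y'$, then $\psi_{G,r}$ is realizable.
\item If $c(G)>r$, then $\psi_{G,r}$ has a finite-state implementation without
  side links.
\item If $\psi_{G,r}$ has an oblivious finite-state $H$-implementation with
  $\cost(n)\le\varepsilon n$ for all large $n$, then $c(G)\ge r-\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, both processes output $y$ in step $0$. They then replay
their input, one bit per step, writing $y$ for $0$ and $y'$ for $1$. For the
second claim, choose $n$ with $\alpha_n(G)\ge2^{rn}$, and assign pairwise
separated code words to the input blocks of length $n$. Both processes output a
fixed vertex during the first block. During every later block, they output the
code word of their previous input block.

For the third claim, let $M$ be the number of pairs of states of the two
machines, and let $n$ be large. For an input word $u$ of length $n$, run the
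system for $n$ steps with both processes reading $u$. Both output the same word
$y(u)\in V^n$. The \emph{record} of $u$ consists of the messages sent in this
run and the pair of states reached at its end. Since the implementation is
oblivious, there are at most $M2^{\varepsilon n}$ records.

Let $u\neq v$ have the same record, and let $w$ be any infinite input word. Let
$a$ read $uw$, and let $b$ read $vw$. By induction on the first $n$ steps, the
messages are those of the common record, $a$ behaves as in the run for $u$, and
$b$ behaves as in the run for $v$. The pair of states after $n$ steps is thus
the one in the record. From then on, the system behaves as if both processes
had been given $uw$, so the outputs are equal. The required separation must
therefore occur in the first $n$ steps, which means that $y(u)$ and $y(v)$ are
separated. Some record is shared by at least $2^{(r-\varepsilon)n}/M$ words.
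Hence $\alpha_n(G)\ge2^{(r-\varepsilon)n}/M$, and the claim follows. \qed
\end{proof}

The first part of the next theorem shows that Theorem~\ref{thm:main} is false
for LTL. One might hope to repair it by asking the algorithm to refute only
finite-state realizability. The second part shows what this would take.

\begin{theorem}\label{thm:liveness}
The following hold for two processes.
\begin{enumerate}
\item For every $\varepsilon>0$, there is a realizable LTL formula that has no
  oblivious finite-state $H$-implementation with $\cost(n)\le\varepsilon n$.
\item Suppose that some algorithm, given an architecture and an LTL formula,
  always terminates with a true statement of one of two forms: there is no
  finite-state implementation without side links; or there is an oblivious
  finite-state $H$-implementation with $\cost(n)\le n$. Then the Shannon
  capacity can be computed to arbitrary precision.
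\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, let $G$ consist of two isolated vertices, so that $c(G)=1$,
and let $r>1+\varepsilon$. The formula $\psi_{G,r}$ has the required properties
by Lemma~\ref{lem:coding}(1) and~(3).

For the second part, given $G$ and $j\ge1$, run the algorithm on
$\psi_{G^j,r}$ for $r=1,2,\ldots$. By Lemma~\ref{lem:coding}, the first answer
implies $j\,c(G)\le r$, and the second implies $j\,c(G)\ge r-1$. The first
answer must therefore occur eventually. If it first occurs for $r$, then
$r-2\le j\,c(G)\le r$. This determines $c(G)$ up to an error of $2/j$. \qed
\end{proof}

\section{Related Work}

The classical decidability results for synchronous systems rest on a hierarchy
of information~\cite{PetersonReif79,PR90,KV01dist,FS05}. The hierarchy may
change over time, or hold only recurrently~\cite{BMB18}. Gastin, Sznajder, and
Zeitoun study external specifications in architectures whose links have enough
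capacity to route the relevant inputs~\cite{GSZ09}. Recent work lets messages
carry complete causal histories. It covers two processes with dynamic
links~\cite{BBBFS22}, two processes under $\omega$-regular message
adversaries~\cite{BBFGNS26}, and one active process with passive
observers~\cite{BDS25}. These results decide realizability exactly, and they
include liveness. They do so by passing on whole views. We give up exactness
and liveness, and in exchange handle every architecture with an arbitrarily
small rate of added communication.

Closest in purpose is the work of Peled and Schewe, who make distributed
control decidable by adding communication between supervisors and seek to
reduce its amount~\cite{PS14}. We are not aware of an earlier result that
guarantees an arbitrarily small rate for every realizable safety specification.
Bounded synthesis~\cite{FS13} applies to all architectures, but its search does
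not terminate on specifications that require infinite memory. The aim of
summarizing the necessary flow by finitely many information classes, and the
term itself, come from Finkbeiner, Metzger, and Moses~\cite{FMM22,FMM24}. Their
classes are sets of input sequences, derived from a local specification. Ours
are derived from plans. Unlike their method, our algorithm is not
compositional, since a witness contains plans for all processes.

Several ingredients of the proofs have precedents. Nested sets of states are
the standard tool for hierarchical games~\cite{PetersonReif79}. Plans resemble
the prescriptions of the common information approach to decentralized
control~\cite{NMT13}. The search for a long constant interval in a monotone
sequence is an instance of the finite convergence principle~\cite{Tao08}. An
algorithm with two overlapping answers is modeled on $\delta$-decidability over
the reals~\cite{GAC12}. Lemma~\ref{lem:tiles} adapts known undecidability
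proofs~\cite{PR90,Janin07,Schewe14}, and Lemma~\ref{lem:coding}(3) uses the
cut-and-paste argument of communication complexity~\cite{KN97}.

\section{Conclusion}

For safety specifications, the undecidability of distributed synthesis does not
survive a thin one-way flow of information. In every architecture, an algorithm
can either refute the specification or implement it with finite-state processes
and an arbitrarily small rate of extra messages. A sublinear budget is not
enough, and neither is a graph of links that leaves two processes unordered.

We leave two main questions open. The first concerns bursts. Our construction
fixes the latency $d$ before it finds the message size $K$, so it does not
allow an announcement to be spread over many steps while the system keeps
running. We do not know whether Theorem~\ref{thm:main} holds for links that
carry at most one bit in each step. The second concerns complexity. We have no
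lower bound that matches the nonelementary running time. In the running
example, four bits do the work of an entire plan, and it would be useful to
know for which specifications such short announcements exist.

\begin{thebibliography}{99}

\bibitem{AL06}
Alon, N., Lubetzky, E.: The Shannon capacity of a graph and the independence
numbers of its powers. IEEE Trans. Inf. Theory 52 (2006)

\bibitem{BBBFS22}
B\'erard, B., Bollig, B., Bouyer, P., F\"ugger, M., Sznajder, N.: Synthesis in
presence of dynamic links. Inf. Comput. 289 (2022). arXiv:2002.07545

\bibitem{Berger66}
Berger, R.: The undecidability of the domino problem. Mem. Amer. Math. Soc. 66
(1966)

\bibitem{BDS25}
Berwanger, D., Doyen, L., Soullard, T.: Synthesising full-information
protocols. In: FSTTCS (2025). arXiv:2307.01063

\bibitem{BMB18}
Berwanger, D., Mathew, A.B., van den Bogaard, M.: Hierarchical information and
the synthesis of distributed strategies. Acta Informatica 55 (2018)

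\bibitem{BMZ26}
Bhattacharyya, A., Mehta, A., Zhao, Y.: On the undecidability of quantum
channel capacities. arXiv:2601.22471 (2026)

\bibitem{BBFGNS26}
Bollig, B., Bouyer-Decitre, P., F\"ugger, M., Ghosh, D., Nowak, T., Sznajder,
N.: Distributed LTL synthesis under arbitrary message adversaries.
arXiv:2611.04561 (2026)

\bibitem{FMM22}
Finkbeiner, B., Metzger, N., Moses, Y.: Information flow guided synthesis. In:
CAV (2022). Full version arXiv:2205.12085

\bibitem{FMM24}
Finkbeiner, B., Metzger, N., Moses, Y.: Information flow guided synthesis with
unbounded communication. In: CAV (2024). arXiv:2407.12298

\bibitem{FS05}
Finkbeiner, B., Schewe, S.: Uniform distributed synthesis. In: LICS (2005)

\bibitem{FS13}
Finkbeiner, B., Schewe, S.: Bounded synthesis. Int. J. Softw. Tools Technol.
Transf. 15 (2013)

\bibitem{GAC12}
Gao, S., Avigad, J., Clarke, E.M.: $\delta$-complete decision procedures for
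satisfiability over the reals. In: IJCAR (2012)

\bibitem{GSZ09}
Gastin, P., Sznajder, N., Zeitoun, M.: Distributed synthesis for well-connected
architectures. Formal Methods Syst. Des. 34 (2009)

\bibitem{Janin07}
Janin, D.: On the (high) undecidability of distributed synthesis problems. In:
SOFSEM (2007)

\bibitem{KV01safety}
Kupferman, O., Vardi, M.Y.: Model checking of safety properties. Formal Methods
Syst. Des. 19 (2001)

\bibitem{KV01dist}
Kupferman, O., Vardi, M.Y.: Synthesizing distributed systems. In: LICS (2001)

\bibitem{KN97}
Kushilevitz, E., Nisan, N.: Communication Complexity. Cambridge University
Press (1997)

\bibitem{NMT13}
Nayyar, A., Mahajan, A., Teneketzis, D.: Decentralized stochastic control with
partial history sharing: a common information approach. IEEE Trans. Autom.
Control 58 (2013)

\bibitem{PS14}
Peled, D., Schewe, S.: Distributed control synthesis. In: HOWARD-60, pp.
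271--288 (2014)

\bibitem{PetersonReif79}
Peterson, G.L., Reif, J.H.: Multiple-person alternation. In: FOCS (1979)

\bibitem{PR90}
Pnueli, A., Rosner, R.: Distributed reactive systems are hard to synthesize.
In: FOCS (1990)

\bibitem{Schewe14}
Schewe, S.: Distributed synthesis is simply undecidable. Inf. Process. Lett.
114 (2014)

\bibitem{Shannon56}
Shannon, C.E.: The zero error capacity of a noisy channel. IRE Trans. Inf.
Theory 2 (1956)

\bibitem{Tao08}
Tao, T.: Soft analysis, hard analysis, and the finite convergence principle.
In: Structure and Randomness. American Mathematical Society (2008)

\end{thebibliography}

\end{document}
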